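\documentclass{article}
\usepackage{amsmath,amssymb,natbib}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eop}{\hfill$\square$}

\title{When Allocation Probabilities Identify the Superior Treatment in Clinical Trials using a Forward Looking Gittins Index Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The allocation probability test for the covariate-adjusted forward looking Gittins index (CARA FLGI) design counts the blocks that favour the experimental treatment. It rests on the assertion that such blocks are in the majority if and only if that treatment is superior. We make this assertion precise for every block size and number of biomarker categories. With a fixed discount factor $d$, the trial eventually settles on one treatment, which can be the inferior one, and no test is consistent. The superior treatment is nevertheless the more likely to be selected. We prove this for all success probabilities when $d$ is close enough to one, and for all $d$ when the smaller success probability is at most the index of an untried treatment. If $d$ varies with the trial size and $\log\{1/(1-d)\}$ grows sublinearly, the assertion holds with probability tending to one, and the test is consistent, exactly when $d\to1$. The type II error is then $(1-d)^{\kappa+o(1)}$, where $\kappa=\log(1-p_1)/\log(1-p_0)$, and no valid one-sided test has a larger exponent.
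\end{abstract}

\section{Introduction}

Response adaptive randomization moves patients towards the treatment that appears to be better. The forward looking Gittins index (FLGI) rule \citep{VWB} and its covariate-adjusted version \citep{VR} do so quickly. They leave few observations on one arm, and conventional tests then have little power.

\citet{BVGJ} proposed testing with the allocation probabilities themselves. Their Theorem 3.1 (arXiv numbering) states that allocation probabilities above $0.5$ predominate if and only if the experimental success probability $p_1$ exceeds the control success probability $p_0$. No mode of convergence or error bound is given. The supporting argument also lets both posterior means converge to the true values, which requires both arms to be sampled indefinitely. We shall see that this has probability zero.

Later work on the test has concentrated on Thompson sampling. \citet{DWV} showed that the statistic then diverges under the alternative, and remarked that corresponding theory for the FLGI rule was unavailable; see also \citet{DV}. \citet{ZRJV} compared weighted versions of the statistic by simulation. We know of no consistency result or error rate for the design for which the test was introduced.

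Several ideas from the bandit literature are relevant. The fully sequential Gittins rule is known to settle on one arm, which need not be the best \citep{Roth,BL}. \citet{ZLW} prove such absorption for regularized greedy rules, including tied arms, and study the absorbing arm by comparing the minima of the arms' scores. That comparison does not carry over to the FLGI rule, because a block can pass over a minimum and the arm with the lower index can still receive patients. As the discount factor tends to one, the Gittins rule approaches the least failures rule \citep{Kelly}, and Gittins indices behave like upper confidence bounds \citep{Latt,Russo}. The exponent $\kappa$ appears as a regret tail exponent in \citet{FG}. Our lower bound on the type II error uses the same change of measure, which goes back to \citet{LR}.

In this paper we replace the theorem of \citet{BVGJ} by two precise statements. The first concerns a fixed design, and identifies the sign of $p_1-p_0$ from the long-run allocation probabilities, however small the difference is. The second gives a necessary and sufficient condition for the original assertion to hold with probability tending to one, together with the exact error exponent. It also shows that the allocation probability test attains the best exponent available to any valid one-sided test.

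Section 2 describes the design and the properties of it that we use. Section 3 presents the two theorems. Section 4 applies them to the choice of discount factor and shows that the assertion can be reversed in a trial of 40 patients. Section 5 discusses what remains open.

\section{Properties of Allocation Probabilities}

\subsection{The CARA FLGI Procedure}

Patients arrive in $K$ blocks of size $B\ge1$. Biomarker categories are handled separately, so we fix one category, to which each patient belongs independently with probability $w\in(0,1]$. For $n_z$ equally likely categories, $w=1/n_z$. All counts refer to this category. Arm 0 is the control and arm 1 the experimental treatment, with $p_0,p_1\in(0,1)$. The state $(s,f)$ of an arm starts at $(1,1)$, and increases by $(1,0)$ with each success and by $(0,1)$ with each failure.

Let $d\in[0,1)$ be the discount factor and put
\[
H=1/(1-d),\qquad h=\log H .
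\]
For a stopping time $\tau\ge1$ of a Bernoulli($\theta$) sequence, let $u_\tau(\theta)=\EE_\theta\sum_{j=0}^{\tau-1}d^j\in[1,H]$. The Gittins index \citep{GGW} is
\begin{equation}\label{index}
G(s,f)=\sup_\tau\frac{\EE\{\theta u_\tau(\theta)\}}{\EE u_\tau(\theta)},\qquad \theta\sim\mathrm{Beta}(s,f).
\end{equation}

Before block $k$, a block is simulated under the Gittins rule, with posterior predictive responses and ties broken at random. Suppose it contains $X$ patients of the category, of whom $Y$ go to arm 1. The allocation probability is $\pi_k=\EE Y/\EE X$, or the Monte Carlo ratio $\sum_jY_j/\sum_jX_j$ over any fixed number of runs. If that denominator is zero we repeat the simulation. (\citet{BVGJ} set the ratio to zero in this event, which would break the symmetry between the arms.) The actual patients then receive arm 1 independently with probability $\pi_k$, and their responses are known before the next block.

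Write
\[
Q=\#\{k\le K:\pi_k>1/2\},\qquad Q'=\#\{k\le K:\pi_k<1/2\}.
\]
Fix $\alpha\in(0,1/2)$ and a null value $p^\circ\in(0,1)$. The \emph{allocation probability test} rejects when $Q>c_q$, where $c_q$ is the least integer with $\PP_{p^\circ,p^\circ}(Q>c_q)<\alpha$. Subscripts list $p_0$ first.

\subsection{Bounds on the Index and the Allocation Probabilities}

The following Lemma is proved in Web Appendix A.

\begin{Lemma}\label{GI}
Let $s,f>0$, $\theta\sim\mathrm{Beta}(s,f)$, $\mu=s/(s+f)$ and $\lambda\in(0,1)$.

(a) $G(s,f)\ge\mu$, and $G$ is strictly increasing in $s$ and strictly decreasing in $f$.

(b) If $H\,\EE(\theta-\lambda)_+^2\ge1-\lambda$, then $G(s,f)>\lambda$.

(c) If $H\,\EE(\theta-\lambda)_+\le\lambda-\mu$, then $G(s,f)\le\lambda$.

(d) If $G(s,f)\ge\lambda$, $S,F\ge0$ and $S\ge\lambda(S+F)$, then $G(s+S,f+F)\ge\lambda$.
\end{Lemma}

Part (a) is classical. Part (d) says that data can take an index below a level only if their success rate is below that level. It complements the monotonicity in the prior weight at a fixed prior mean studied by \citet{GW} and \citet{Yu}. Parts (a)--(c) give
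\begin{equation}\label{crude}
G(1,1)\ge\tfrac12,\qquad G(1,1)>1-\sqrt{3/H},\qquad G(s,f)\le\mu+H/\sqrt{s+f}.
\end{equation}

At the start of a block let $G_i=G(s_i,f_i)$. Call arm $i$ a \emph{leader} if $G_i\ge G_{1-i}$, and \emph{secure} if $G(s_i,f_i+B-1)>G_{1-i}$. Given the past, the law of $\pi_k$ depends only on the two states, and it has four properties.

\begin{enumerate}
\item[(P1)] Exchanging the two states replaces $\pi_k$ by $1-\pi_k$ in law.
\item[(P2)] A secure arm has allocation probability one.
\item[(P3)] A leader has expected allocation probability at least $1/(2B)$.
\item[(P4)] If arm $i$ is the only leader, the other arm has expected allocation probability at most $Bf_i/(s_i+f_i)$.
\end{enumerate}

Property (P1) is immediate. For (P2), a secure arm keeps the strictly larger index after any $B-1$ or fewer simulated responses. For (P3), the first simulated patient goes to a given leader with probability at least $1/2$, and $X\le B$. For (P4), the simulation leaves a sole leader only if one of its first $B-1$ simulated responses is a failure, and each is a failure with probability $f_i/(s_i+f_i)$. Conditioning on the $X_j$ gives the same conclusions for the Monte Carlo ratio. The theorems below hold for every rule with these properties.

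\section{Testing for Superiority with Allocation Probabilities}

We first fix the design and let the trial run indefinitely.

\begin{Theorem}\label{T1}
Fix $B$, $w$ and $d$.

(i) Almost surely, either $\pi_k=1$ for all large $k$ or $\pi_k=0$ for all large $k$. The probability $\psi(p_0,p_1)$ of the first event equals $\lim_K\PP(Q>K/2)$ and lies strictly between 0 and 1.

(ii) There is a $d_0<1$, depending only on $B$ and $w$, such that if $d\ge d_0$ then, for all $p_0,p_1\in(0,1)$,
\[
\psi(p_0,p_1)>\tfrac12\quad\mbox{if and only if}\quad p_1>p_0 .
\]

(iii) The same equivalence holds for every $d\in[0,1)$ provided that $\min(p_0,p_1)\le G(1,1)$.
\end{Theorem}

By part (i), the assertion of \citet{BVGJ} is not an almost sure statement for any fixed $d$. The next Theorem determines when it becomes true in the limit. For $0<p_0<p_1<1$ put
\[
\kappa=\kappa(p_0,p_1)=\frac{\log(1-p_1)}{\log(1-p_0)}>1 .
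\]

\begin{Theorem}\label{T2}
Fix $B$ and $w$, and let $d=d_K$ satisfy $h=o(K)$ as $K\to\infty$.

(i) Suppose $d_K\to1$. If $p_1>p_0$, then $Q/K\to1$ in probability and
\[
\PP(Q\le K/2)=(1-d_K)^{\kappa+o(1)},\qquad \PP(Q\le c_q)=(1-d_K)^{\kappa+o(1)} .
\]
If $p_1<p_0$, then $Q/K\to0$ in probability and $\PP(Q>c_q)\to0$. If $p_1=p_0$, then $\PP(Q>K/2)\le1/2$.

(ii) Suppose $d_K\to1$, and consider any sequence of tests based on the full trial data whose rejection probability has limit superior less than one at each point with $p_1<p_0$. At each point with $p_1>p_0$, its type II error is at least $(1-d_K)^{\kappa+o(1)}$.

(iii) Suppose $d_K\not\to1$ and $p_1>p_0$. Then $\PP(Q>K/2)\not\to1$, and no sequence of tests with level $\alpha$ at $(p_0,p_0)$ has power tending to one at $(p_0,p_1)$.
\end{Theorem}

In particular, the allocation probability test is consistent against all alternatives if and only if $d_K\to1$. Discarding a fixed number of initial blocks as burn-in affects neither Theorem.

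The Theorems follow from six Lemmas, proved in Web Appendices B and C. Let $N_i$ be the number of patients that arm $i$ receives in the indefinitely continued trial.

\begin{Lemma}\label{lock}
Almost surely exactly one arm, the \emph{loser}, has $N_i<\infty$. Its final index is strictly below the success probability of the other arm, and the other arm is eventually secure. If $p_0=p_1$ and $\bar d<1$, then $\sup_{d\le\bar d}\PP\{\min(N_0,N_1)\ge L\}\to0$ as $L\to\infty$.
\end{Lemma}

Let $S^*$ and $F^*$ be the loser's numbers of successes and failures, and put $N^*=S^*+F^*$ and $G^*=G(1+S^*,1+F^*)$. For $a,b\in(0,1)$ define
\[
\Lambda=\Big(\frac ab\Big)^{S^*}\Big(\frac{1-a}{1-b}\Big)^{F^*}.
\]

\begin{Lemma}\label{com}
We have $1-\psi(b,a)=\frac12\EE_{b,b}\Lambda$. If $b<a$ and $b\le G(1,1)$, then $\Lambda<1$ almost surely under $\PP_{b,b}$.
\end{Lemma}

\begin{Lemma}\label{high}
There is a $d_0(B,w)<1$ such that $\EE_{b,b}\Lambda<1$ whenever $d\ge d_0$ and $G(1,1)<b<a<1$.
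\end{Lemma}

In the remaining three Lemmas, $d_K\to1$ and $h=o(K)$.

\begin{Lemma}\label{alt}
If $p_1>p_0$ and the integers $R_K$ satisfy $R_K/h\to\infty$, then $\PP(K-Q\ge R_K)\le H^{-\kappa+o(1)}$.
\end{Lemma}

\begin{Lemma}\label{null}
If $p_1=p_0$, then $\PP\{\min(Q,Q')\le Mh\}\to0$ for every fixed $M$.
\end{Lemma}

\begin{Lemma}\label{lower}
Every sequence of tests as in Theorem \ref{T2}(ii) has type II error at least $H^{-\kappa+o(1)}$.
\end{Lemma}

\paragraph{Proof of Theorem \ref{T1}.}
Lemma \ref{lock} and (P2) give the dichotomy and the limit. By (P1), $\psi(p_0,p_1)+\psi(p_1,p_0)=1$, so $\psi(p,p)=1/2$. Since $\Lambda>0$, Lemma \ref{com} gives $\psi<1$, and symmetry gives $\psi>0$. For $p_1>p_0$, Lemmas \ref{com} and \ref{high} give $\psi(p_0,p_1)>1/2$ under either hypothesis. Symmetry gives $\psi<1/2$ for $p_1<p_0$. \eop

\paragraph{Proof of Theorem \ref{T2}.}
Let $d_K\to1$. By Lemma \ref{null} and a diagonal argument, there are integers $R_K$ with $R_K/h\to\infty$ and $\PP_{p^\circ,p^\circ}\{\min(Q,Q')\le R_K\}\to0$. Since $Q+Q'\le K$, it follows that $R_K<c_q<K-R_K$ for large $K$.

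Apply Lemma \ref{alt} with this sequence, and again with $\lceil\sqrt{Kh}\rceil$. This gives $Q/K\to1$ and both upper bounds when $p_1>p_0$. With the arms exchanged, it gives the statements for $p_1<p_0$. The statement for $p_1=p_0$ follows from (P1). Part (ii) is Lemma \ref{lower}. It applies to the rejection regions $\{Q>K/2\}$ and $\{Q>c_q\}$, and so supplies the lower bounds in (i).

For (iii), pass to a subsequence with $d_K\le\bar d<1$. Let $A$ be the event that arm 1 receives at most $L$ patients in the $K$ blocks. By Lemma \ref{lock} and symmetry, we can fix $L$ and $\delta>0$ with $\PP_{p_0,p_0}(A)\ge\alpha+\delta$ along the subsequence. On $A$, the likelihood ratio of $(p_0,p_1)$ to $(p_0,p_0)$ is at least $c=\{(1-p_1)/(1-p_0)\}^L$. Hence a test of level $\alpha$ has type II error at least $c\delta$, and $\PP_{p_0,p_1}(A)\ge c\delta$. Finally, each block with $\pi_k>1/2$ gives arm 1 a patient with conditional probability at least $w/2$. Therefore $\PP_{p_0,p_1}(A,\ Q>K/2)\to0$. \eop

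\section{Application}

\subsection{Choice of Discount Factor}

The hypothesis of Theorem \ref{T1}(iii) holds whenever $p_0\le G(1,1)$, so it can be checked from the control rate alone. By \eqref{crude}, it covers $p_0\le0.5$ for every $d$, which includes the two-arm simulations of \citet{BVGJ}. For $d=0.99$ it covers $p_0\le0.82$.

Theorem \ref{T2} shows that the discount factor governs the power of a large trial. With $N=KB$ patients and $d=1-1/N$, the type II error is $N^{-\kappa+o(1)}$. For $p_0=0.5$, the exponent is about $1.74$ at $p_1=0.7$ and $2.32$ at $p_1=0.8$. Under equal randomization the type II error can be made exponentially small in $N$. By part (ii), no change of test statistic closes this gap.

\subsection{A Small Trial Example}

Some limit is needed in Theorem \ref{T1}, even for a statement about expectations. The following is proved in Web Appendix D.

\begin{Proposition}\label{small}
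Take the exact FLGI rule with $B=2$, $w=1$ and any $K\ge20$. For every $d$ close enough to one there are $0<p_0<p_1<1$ with $\EE Q<\EE Q'$.
\end{Proposition}

\section{Discussion}

Under a fixed CARA FLGI design, the allocation probabilities point to the superior treatment more often than not in the range covered by Theorem \ref{T1}, but they never do so with certainty. Letting the discount factor tend to one removes the error, and the simple count $Q$ then has the optimal error exponent.

We have not proved the equivalence in Theorem \ref{T1} for all designs and all success probabilities at once. The remaining case is that in which $d<d_0$ and both success probabilities exceed $G(1,1)$. We expect the equivalence to hold there for the FLGI rule, and we have made no attempt to obtain a practical value of $d_0$. Theorem \ref{T2} excludes discount factors that are exponentially close to one in $K$. All of our results concern two arms.

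\section*{Supporting Information}

Generate the responses of each arm in advance, as an independent Bernoulli sequence. Let $S_i(n)$ and $F_i(n)$ count the successes and failures among the first $n$ responses of arm $i$, and put
\[
g_i(n)=G\{1+S_i(n),1+F_i(n)\},\qquad \underline g_i(n)=G\{1+S_i(n),B+F_i(n)\}.
\]
With patient counts $n_0,n_1$, arm $i$ is secure when $\underline g_i(n_i)>g_{1-i}(n_{1-i})$. We use three standard facts.

\begin{enumerate}
\item[(F1)] Sample means form a reverse martingale. By Doob's inequalities, $\PP\{F_i(n)>\rho n\mbox{ for some }n\}\le(1-p_i)/\rho$ and
\[
\PP\Big\{\sup_{n\ge L}|S_i(n)/n-p_i|>M/\sqrt L\Big\}\le1/(4M^2).
\]
\item[(F2)] Suppose experiments are started at stopping times, each ends before the next begins, and each succeeds with conditional probability at least $c$. The probability that $R$ are started and fewer than $cR/2$ of the first $R$ succeed is at most $e^{-cR/8}$.
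\item[(F3)] An event of the trial on which arm 1 receives at most $n$ patients depends on that arm's sequence only through its first $n$ terms. Changing $p_1$ therefore weights the event by the likelihood ratio of those terms.
\end{enumerate}

Also, by (P3) and Jensen's inequality, a block consists of $B$ successes on a given leader $i$ with conditional probability at least
\begin{equation}\label{clean}
\{wp_i/(2B)\}^B .
\end{equation}

\section{WEB APPENDIX A: Proof of Lemma \ref{GI}}

Let $W(s,f)=\sup_\tau\EE\{(\theta-\lambda)u_\tau(\theta)\}$. It is continuous and strictly decreasing in $\lambda$, and vanishes at $\lambda=G(s,f)$. It is the limit of the value iteration
\[
W_{t+1}(s,f)=\mu-\lambda+d\{\mu V_t(s+1,f)+(1-\mu)V_t(s,f+1)\},
\]
where $V_0=0$ and $V_t=\max(0,W_t)$.

(a) Taking $\tau=1$ gives $G\ge\mu$. By induction, $V_t$ is nondecreasing in $s$ and nonincreasing in $f$. Hence so is $W-\mu$, and $W$ is strictly monotone in each argument.

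(b) Let $Z_n$ be the number of successes in $n$ trials minus $\lambda n$, and let $\tau$ be the first $n$ with $Z_n<0$. Summation by parts gives, for every $\theta$,
\[
(\theta-\lambda)u_\tau(\theta)=(1-d)\,\EE_\theta\sum_{n\ge1}d^{n-1}Z_{n\wedge\tau}\ge-\lambda .
\]
For $\theta>\lambda$, (F1) gives $u_\tau(\theta)\ge H\PP_\theta(\tau=\infty)\ge H(\theta-\lambda)/(1-\lambda)$. Thus $W\ge H\EE(\theta-\lambda)_+^2/(1-\lambda)-\lambda>0$.

(c) Since $1\le u_\tau\le H$, we have $W\le H\EE(\theta-\lambda)_+-\EE(\lambda-\theta)_+\le H\EE(\theta-\lambda)_+-(\lambda-\mu)\le0$.

(d) Put $m=s+f$, $H_t=\sum_{j<t}d^j$ and $\delta_t(s,f)=V_t(s+1,f)-V_t(s,f+1)$. Never stopping gives $V_t\ge H_t(\mu-\lambda)$. Moreover,
\[
W_{t+1}(s+1,f)-W_{t+1}(s,f+1)=\frac{1+d\{(s+1)\delta_t(s+1,f)+(f+1)\delta_t(s,f+1)\}}{m+1},
\]
so $0\le\delta_t(s,f)\le H_t/(m+1)$ by induction.

Now use the coordinates $m$ and $v=s-\lambda m$. We claim that $mW_t$ and $mV_t$ are nondecreasing in $m$ for fixed $v$. Let $U_+=(m+1)V_t(s+1,f)$ and $U_-=(m+1)V_t(s,f+1)$. Then
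\begin{align*}
mW_{t+1}&=v+d\Big\{\frac{\lambda m+v}{m+1}U_++\frac{(1-\lambda)m-v}{m+1}U_-\Big\}\\
&=v+d\Big\{\lambda U_++(1-\lambda)U_--\frac{\Gamma}{m+1}\Big\},
\end{align*}
where $\Gamma=U_--(v-\lambda)(U_+-U_-)$. We have $\Gamma\ge0$. This is clear if $v\le\lambda$. If $v>\lambda$, it follows from $U_-\ge H_t(v-\lambda)$ and $U_+-U_-\le H_t$.

Increase $m$ with $U_\pm$ held fixed. By the second line the expression does not decrease. Then replace $U_\pm$ by their values at the larger $m$. These are no smaller, by the induction hypothesis, and their coefficients in the first line are positive. This proves the claim.

It follows that $G(s,f)\ge\lambda$ implies $G\{s+\lambda n,f+(1-\lambda)n\}\ge\lambda$ for all $n\ge0$. Take $n=S+F$ and apply (a). \eop

\section{WEB APPENDIX B: Proofs for a Fixed Discount Factor}

\subsection{Proof of Lemma \ref{lock}}

By \eqref{crude},
\begin{equation}\label{sand}
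\frac{S_i(n)}n-\frac{B+1}n\le\underline g_i(n)\le g_i(n)\le\frac{S_i(n)}n+\frac1n+\frac H{\sqrt n}.
\end{equation}
Let $N_{\min}=\min(N_0,N_1)$. If $p_0\ne p_1$ and both arms were sampled infinitely often, \eqref{sand} would make the better arm eventually secure, contrary to (P2). So $N_{\min}<\infty$ almost surely in this case.

Suppose $p_0=p_1=p$ and $H\le\bar H$. Fix $M$ and take $L$ large. At the first block start at which both arms have at least $L$ patients, one of them, say arm $j$, has $n_j<L+B$. By (F1), outside an event of probability $1/(2M^2)$,
\[
S_j(n_j)/n_j\le p+M/\sqrt L\quad\mbox{and}\quad\inf_{n\ge L}S_{1-j}(n)/n\ge p-M/\sqrt L .
\]
Condition on the trial so far and on the whole sequence of arm $1-j$. The unused responses of arm $j$ are still independent Bernoulli($p$). When the displayed bounds hold, the central limit theorem shows that, with conditional probability at least $c=c(M,\bar H,p)>0$,
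\[
S_j(2L)/(2L)\le p-(M+\bar H+1)/\sqrt L .
\]
By \eqref{sand}, we then have $g_j(n)<\underline g_{1-j}(n')$ for all $n\in[2L,2L+B)$ and $n'\ge L$. The count of arm $j$ cannot jump over this interval, so $N_j<2L+B\le3L$. Therefore
\[
\PP(L\le N_{\min}<3L)\ge c\,\{\PP(N_{\min}\ge L)-1/(2M^2)\}.
\]
Summing over $L=3^lL_0$ for $0\le l<J$, with $L_0$ large, gives $\PP(N_{\min}\ge3^JL_0)\le1/(2M^2)+1/(cJ)$. This proves the uniform statement, and also that $N_{\min}<\infty$ almost surely.

Since $N_0+N_1=\infty$, there is exactly one loser $j$. Let $i=1-j$. By the law of the iterated logarithm and \eqref{sand}, there are infinitely many $n$ such that $g_i<p_i$ throughout $[n,n+B)$. Hence $G_i<p_i$ at infinitely many block starts. If $G^*\ge p_i$, arm $j$ is a leader infinitely often. By (P3) and the conditional Borel--Cantelli lemma it is then sampled infinitely often, a contradiction. Thus $G^*<p_i=\lim_n\underline g_i(n)$, and arm $i$ is eventually secure. \eop

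\subsection{Proof of Lemma \ref{com}}

Apply (F3) to each event $\{N_1=n\}$ and sum over $n$. This gives $1-\psi(b,a)=\EE_{b,b}(\Lambda;N_1<\infty)$, which equals $\frac12\EE_{b,b}\Lambda$ by (P1).

Under $\PP_{b,b}$ we have $G^*<b$ by Lemma \ref{lock}. If $b\le G(1,1)$, Lemma \ref{GI}(d) forces $S^*<bN^*$. The function $x\mapsto x^{S^*}(1-x)^{F^*}$ is then strictly decreasing on $[b,1)$, so $\Lambda<1$. \eop

\subsection{Proof of Lemma \ref{high}}

We work under $\PP_{b,b}$ with $H$ large. The positive constants $c,C$, and the meaning of ``large'', depend only on $B$ and $w$. Put $q=1-b$ and write $a=b+tq$ with $0<t<1$. By \eqref{crude}, $b\ge1/2$ and $q<\sqrt{3/H}$. Define
\[
y(s,f)=\frac1{\sqrt H\,\{1-G(s,f)\}},\qquad y^*=y(1+S^*,1+F^*),
\]
and let $\mathcal A=\{F^*\ge1,\ N^*\le1/(4q)\}$. Below, $\bar\theta=1-\theta$.

\paragraph{Step 1: reduction.} We show that
\begin{equation}\label{red}
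\EE\Lambda-1\le t\,\{Cq\,\EE y^{*2}-\PP(\mathcal A)/3\}.
\end{equation}
Note that $a/b\le e^{2tq}$ and $(1-a)/(1-b)=1-t$. On $\mathcal A$ this gives $\Lambda\le e^{t/2}(1-t)\le e^{-t/2}\le1-t/3$.

In general, let $m\ge0$ be the least integer with $G(1+m,1)>G^*$. We claim that $\Lambda\le(a/b)^m$. This is clear if $S^*\le m$. Otherwise apply Lemma \ref{GI}(d) at the state $(1+m,1)$, with $\lambda=\min\{G(1+m,1),b\}>G^*$. It gives $S^*-m<b(N^*-m)$, so the factors of $\Lambda$ other than $(a/b)^m$ have product at most one.

Let $\rho=1-G^*>q$. Since $1-G(1+m,1)\le1/(m+2)$, we have $m\le1/\rho<1/q$. We also have $m\le9y^{*2}$. To see this, take $s=\lceil9y^{*2}\rceil$. If $s\rho>1$, then $1-G(s,1)\le1/(s+1)<\rho$. If $s\rho\le1$, then in state $(s,1)$ the density of $\bar\theta$ is at least $s/e$ on $[0,\rho]$. Hence $H\EE(\rho-\bar\theta)_+^2\ge Hs\rho^3/(3e)\ge\rho$, and $G(s,1)>G^*$ by Lemma \ref{GI}(b).

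Thus $\Lambda-1\le e^{2tqm}-1\le Ctqy^{*2}$, which proves \eqref{red}.

\paragraph{Step 2: the effect of one success.} Let $r=\lceil h\rceil$. For integers $s,f\ge1$ we show that
\begin{equation}\label{lip}
y(s,f)\le4s,\qquad y(s+1,f)\le y(s,f)+60r .
\end{equation}
For the first bound, take $\rho=1/\{2(s+1)\sqrt H\}$. In state $(s,1)$ we have $H\EE(\rho-\bar\theta)_+\le Hs\rho^2/2\le1/(s+1)-\rho$. Lemma \ref{GI}(a) and (c) give $1-G(s,f)\ge\rho$.

For the second bound, write $u=u_\tau(\theta)$ and recall that $1-G=\inf_\tau\EE(\bar\theta u)/\EE u$. Jensen's inequality, $1\le u\le H$ and $H^{1/r}\le e$ give
\begin{align*}
\frac{\EE(\bar\theta u)}{\EE u}&\ge(H\,\EE\bar\theta^{-r})^{-1/r}\ge\frac{f-r}{e(s+f)}\qquad(f>r),\\
\frac{\EE(\bar\theta^2u)}{\EE(\bar\theta u)}&\le\Big(\frac{H\,\EE\bar\theta^{r+1}}{\EE\bar\theta}\Big)^{1/r}\le\frac{e(f+r)}{s+f}=:\varepsilon .
\end{align*}
The first line shows that $(f-r)/(s+f)\le e\{1-G(s,f)\}$ in every state. A success multiplies the density by a constant times $\theta$, so the second line gives
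\[
1-G(s+1,f)=\inf_\tau\frac{\EE(\theta\bar\theta u)}{\EE(\theta u)}\ge(1-\varepsilon)\{1-G(s,f)\}.
\]
With $y'=y(s+1,f)$, this reads $y'\le y(s,f)+\varepsilon y'$. Finally,
\[
\varepsilon\le2e\,\frac{(f-r)+2r}{s+1+f}\le\frac{2e^2}{y'}+\frac{16er}{y'}\le\frac{60r}{y'} .
\]

\paragraph{Step 3: contested blocks.} Call a block \emph{contested} if every arm with the lowest index receives a patient in it. The smaller of the two values of $y$ starts at no more than 4. It can increase only in a contested block, and then by at most $60Br$.

Given integers $f^\circ\ge1$ and $n^\circ\ge2$, call a block \emph{early} if every leader starts it with at most $f^\circ$ failures and at most $n^\circ$ patients. Let $J$ be the number of early contested blocks. We claim that, from any starting state,
\begin{equation}\label{J}
\EE J\le Cf^\circ\log n^\circ .
\end{equation}

Designate a leader $i$ in each block, choosing arm 1 in a tie. Call the block \emph{clean} if it consists of $B$ successes on that arm. By \eqref{clean}, this has conditional probability at least $c$.

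Let $J_1$ count the early contested blocks that start without a tie. By (P4), an early untied block is contested with conditional probability at most $2B^2f^\circ/(n_i+2)$. Each clean block increases $n_i$, so
\[
\EE J_1\le Cf^\circ\,\EE\sum_{\rm early\ clean\ blocks}\frac1{n_i+2}\le Cf^\circ\log n^\circ .
\]

Now consider two successive early clean tied blocks. After the first, arm 1 is the only leader. Before the second, it must lose this position in some block. That block is early and untied, and it is either contested or contains a failure on arm 1. Arm 1 has at most $f^\circ$ failures before any early tied block. Hence there are at most $1+f^\circ+J_1$ early clean tied blocks. The expected number of early tied blocks is at most $1/c$ times the expectation of this, which proves \eqref{J}.

Let $A=Cf^\circ\log n^\circ$ be the bound in \eqref{J}. Applying Markov's inequality repeatedly, with the strong Markov property, gives
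\begin{equation}\label{Jtail}
\PP(J\ge l\lceil2A\rceil)\le2^{-l},\qquad l=0,1,\ldots
\end{equation}

\paragraph{Step 4: $\EE y^{*2}\le CH^{0.02}$.} Put $x_1=1/(8q\sqrt H)$ and let $H^{0.01}\le x\le x_1$. Set
\[
\rho=1/(x\sqrt H)\ge8q,\qquad f^\circ=\lceil\sqrt x\,\rceil\ge B,\qquad n^\circ=\lceil2f^\circ/\rho\rceil .
\]
Let $\mathcal E$ be the event that, for both arms and all $n$, either $F_i(n)\le f^\circ$ or $F_i(n)<\rho n/2$. The martingale $2^{F_i(n)}(1+q)^{-n}$ is at least $e^{0.4F_i(n)}$ whenever $F_i(n)\ge4qn$. By the maximal inequality, $\PP(\mathcal E^c)\le2e^{-0.4f^\circ}$.

On $\mathcal E$, a block that is not early has a leader with $F_i(n_i)+B<\rho n_i$, and hence with $\underline g_i(n_i)>1-\rho$. If the smaller value of $y$ is at most $x$, this leader is secure and the block is not contested. So on $\mathcal E$, the inequality $y^*>x$ implies $J\ge(x-4)/(60Br)$.

Both $r$ and $\log n^\circ$ are at most $C\log x$. By \eqref{Jtail},
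\[
\PP(y^*>x)\le2e^{-0.4\sqrt x}+2^{-\lfloor c\sqrt x/\log^2x\rfloor}\le x^{-3}.
\]
It follows that $\EE\min(y^*,x_1)^2\le H^{0.02}+2$, and this is also true when $x_1<H^{0.01}$. Since $G^*<b$, we have $y^*<8x_1$, so $y^*\le8\min(y^*,x_1)$. The bound follows.

\paragraph{Step 5: $\PP(\mathcal A)\ge cqH^{0.05}$.} Let $T=\lfloor H^{0.05}\rfloor$. The first $T$ blocks contain exactly one failure with probability $BTwq(1-wq)^{BT-1}\ge cqH^{0.05}$. Condition on such a history. Let $j$ be the arm with the failure, let $i=1-j$, and put $\rho=H^{-0.45}$.

While arm $j$ has at most $H^{0.1}$ patients, its index is at most $1-2\rho$. Indeed, in a state $(s,2)$ with $s\le H^{0.1}$,
\[
H\EE(2\rho-\bar\theta)_+\le Hs(s+1)(2\rho)^3/6\le3H^{-0.15}\le\frac2{s+2}-2\rho ,
\]
so Lemma \ref{GI}(a) and (c) apply.

By (F1), with conditional probability at least $1-2q/\rho$ we have $F_i(n)\le\rho n/2$ for all $n$. In that case $g_i(n)\ge1-\rho$ for all $n$, by Lemma \ref{GI}(d) and \eqref{crude}. Take $f^\circ=B$ and $n^\circ=\lceil2B/\rho\rceil$. While arm $j$ has at most $H^{0.1}$ patients, arm $i$ is the only leader. In a block that is not early it has $F_i(n_i)+B\le\rho n_i$, so it is secure. During this period, therefore, arm $j$ receives patients only in early contested blocks.

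By \eqref{J}, the number of early contested blocks after block $T$ exceeds $H^{0.05}$ with conditional probability at most $ChH^{-0.05}$. Hence, with conditional probability at least $1/2$, arm $j$ receives at most $2BH^{0.05}<H^{0.1}\le1/(4q)$ patients in all. It is then the loser, and $\mathcal A$ occurs.

Steps 4 and 5 in \eqref{red} give $\EE\Lambda-1\le tq(CH^{0.02}-cH^{0.05})$, which is negative for large $H$. \eop

\section{WEB APPENDIX C: Proofs for a Discount Factor Tending to One}

Let $D(x,p)=x\log(x/p)+(1-x)\log\{(1-x)/(1-p)\}$. Constants may now depend on the success probabilities and on the fixed levels introduced below, but not on $K$. ``With high probability'' means with probability tending to one.

\subsection{Preliminary Bounds}

Fix $0<\lambda<\lambda'<1$ and $\varepsilon,\eta>0$. Consider an arm with $n$ responses, success rate $x$ and index $g$. For all large $H$:

\begin{enumerate}
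\item[(I1)] If $x\le\lambda-\varepsilon$ and $nD(x,\lambda)\ge(1+\eta)h$, then $g\le\lambda$.
\item[(I2)] If $g\le\lambda$, then $n\ge1$, $x\le\lambda$ and $nD(x,\lambda')\ge h-C$.
\end{enumerate}

The usual bounds on binomial coefficients show that the posterior density lies between $e^{-nD(x,\theta)}$ and $(n+1)e^{-nD(x,\theta)}$.

In (I1), $n\to\infty$ and $D(x,\lambda)\ge2\varepsilon^2$. Hence $H\EE(\theta-\lambda)_+\le(n+1)e^{-2\varepsilon^2n\eta/(1+\eta)}\to0$, while $\lambda-\mu\ge\varepsilon/2$. Lemma \ref{GI}(c) applies.

In (I2), $G(1,1)\ge\lambda'$ for large $H$, so $n\ge1$, and $x\le\lambda$ by Lemma \ref{GI}(d). With $\delta=(\lambda'-\lambda)/2$, Lemma \ref{GI}(b) gives $1>H\EE(\theta-\lambda)_+^2\ge H\delta^3e^{-nD(x,\lambda')}$.

We next show that, for $0<\lambda<p_i$,
\begin{equation}\label{dip}
\PP\{\underline g_i(n)\le\lambda\mbox{ for some }n\}\le H^{-\kappa(\lambda,p_i)+o(1)} .
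\end{equation}
At the first such $n$, the next $B-1$ responses are all failures with probability $(1-p_i)^{B-1}$. So it suffices to prove \eqref{dip} with $g_i$ in place of $\underline g_i$.

Take $\lambda'\in(\lambda,p_i)$. For $x\le p$ we have
\[
D(x,p)=\int_0^p(1-x/t)_+\,\frac{dt}{1-t}.
\]
The factor $(1-x/t)_+$ is nondecreasing in $t$, so $D(x,p)/\{-\log(1-p)\}$ is nondecreasing in $p$. Hence $D(x,p_i)\ge\kappa(\lambda',p_i)D(x,\lambda')$ for $x\le\lambda$.

Put $\ell=\kappa(\lambda',p_i)(h-C)$. By (I2) and Chernoff's bound, $\PP\{g_i(n)\le\lambda\}\le\min(e^{-\ell},e^{-nD(\lambda,p_i)})$. The sum over $n$ is at most $C(1+\ell)e^{-\ell}$. Letting $\lambda'\downarrow\lambda$ proves \eqref{dip}.

\subsection{Proof of Lemma \ref{alt}}

Fix $\lambda\in(p_0,p_1)$ and let $n_K=\lfloor w(R_K-1)/4\rfloor$. Consider the following three events.

\begin{enumerate}
\item $\underline g_1(n)\le\lambda$ for some $n$. This has probability at most $H^{-\kappa(\lambda,p_1)+o(1)}$, by \eqref{dip}.
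\item $g_0(n)>\lambda$ for some $n\ge n_K$. Since $n_K/h\to\infty$, (I1) shows that this requires $S_0(n)/n>(p_0+\lambda)/2$ for some $n\ge n_K$. Its probability is at most $Ce^{-cR_K}$.
\item There are at least $R_K-1$ blocks with $\pi_k\le1/2$, and the first $R_K-1$ of them give arm 0 fewer than $n_K$ patients. This has probability at most $Ce^{-cR_K}$, by (F2).
\end{enumerate}

If none of them occurs, arm 1 is secure for ever once $R_K-1$ blocks with $\pi_k\le1/2$ have passed. Thus $K-Q<R_K$. The last two probabilities are smaller than every fixed power of $1/H$. Let $\lambda\downarrow p_0$. \eop

\subsection{Proof of Lemma \ref{null}}

Write $p=p_0=p_1$ and $\lambda=(1+p)/2$. By symmetry it suffices to treat $Q'$. Fix an integer $l$ with $l/(l+1)\ge\lambda$. Call a block \emph{open} if, at its start, arm 1 is not secure and $G_1\le\lambda$.

\paragraph{Step 1.} If block $k$ is open, then with conditional probability at least $c_1=c_1(p,B,w)>0$, one of the blocks $k,\ldots,k+l+1$ has allocation probability below $1/2$.

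Indeed, suppose $\pi_k\ge1/2$. With probability at least $\{w(1-p)/2\}^B$, the block consists of $B$ failures on arm 1. After it, $G_1<\lambda'':=\min(G_0,\lambda)$. By \eqref{clean}, with probability at least $\{wp/(2B)\}^{Bl}$ the next $l$ blocks consist of $lB$ successes on arm 0. Since $lB\ge\lambda''(lB+B-1)$, Lemma \ref{GI}(d) shows that arm 0 is then secure.

\paragraph{Step 2.} For every fixed $M'$, arm 0 receives at least $M'h$ patients in the $K$ blocks with high probability.

Choose $\delta>0$ with $D(p-2\delta,p+2\delta)<1/(2M')$. Suppose $g_0(n)\le p+\delta$ for some $n\le M'h$. Then (I2), with $\lambda'=p+2\delta$, gives $n\ge ch$ and $S_0(n)/n\le p-2\delta$. By the strong law of large numbers, this has probability tending to zero. By (I1) and $h=o(K)$, we also have $g_1(n)\le p+\delta$ for all $n\ge wK/5$, with high probability.

With high probability the first half of the blocks contains at least $wK/4$ patients of the category. Suppose these three high probability events hold and arm 0 ends with fewer than $M'h$ patients. Then arm 1 has at least $wK/5$ patients by the halfway point, and arm 0 is a leader throughout the second half. By (P3) and (F2), the probability that this happens with fewer than $M'h=o(K)$ patients on arm 0 tends to zero.

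\paragraph{Step 3.} By (I1), there is a $C_1$ such that, with high probability, $g_1(n)\le\lambda$ for all $n\ge C_1h$. Let $k_0=\lceil(M+8C_1/w)h\rceil$. The statements that follow hold on $\{Q'\le Mh\}$, outside events of vanishing probability.

At least $8C_1h/w$ of the first $k_0$ blocks have $\pi_k\ge1/2$. By (F2), they give arm 1 at least $C_1h$ patients. Every later block in which arm 0 receives a patient is therefore open. By Step 2, there are at least $M'h/B-k_0$ open blocks.

Select open blocks successively, at least $l+2$ apart. Step 1 and (F2) give
\[
Q'\ge\frac{c_1}2\Big(\frac{M'h/B-k_0}{l+2}-2\Big).
\]
Since $c_1$, $l$ and $k_0$ do not depend on $M'$, the right side exceeds $Mh$ for large $K$ when $M'$ is large enough. Hence $\PP(Q'\le Mh)\to0$. \eop

\subsection{Proof of Lemma \ref{lower}}

Let $\phi_K$ be the tests. Fix $0<\gamma<\lambda<p_0<p_1$ and $\eta>0$, and put $n_K=\lceil(1+\eta)h/D(\gamma,\lambda)\rceil$. Under $\PP_{p_0,\gamma}$ the following hold with high probability.

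By \eqref{dip}, $\underline g_0(n)>\lambda$ for all $n$. By (I1) and the strong law, $g_1(n)\le\lambda$ for all $n\ge n_K$. Consequently $N_1\le n_K+B$. Also, the likelihood ratio of $p_1$ to $\gamma$ for the first $n_K+B$ responses of arm 1 is at least $\exp\{-(1+\eta)n_KD(\gamma,p_1)\}$.

Therefore, by (F3),
\[
\EE_{p_0,p_1}(1-\phi_K)\ge e^{-(1+\eta)n_KD(\gamma,p_1)}\{1-\EE_{p_0,\gamma}\phi_K-o(1)\}.
\]
The last factor is eventually bounded away from zero. The type II error is thus at least $H^{-(1+\eta)^2D(\gamma,p_1)/D(\gamma,\lambda)+o(1)}$. Let $\eta\downarrow0$, $\lambda\uparrow p_0$ and $\gamma\downarrow0$, and note that $D(0,p_1)/D(0,p_0)=\kappa$. \eop

\section{WEB APPENDIX D: Proof of Proposition \ref{small}}

For fixed $(s,f)$ and $j=1,2$, the quantity $\EE(\rho-\bar\theta)_+^j$ has exact order $\rho^{f+j}$ as $\rho\to0$. By Lemma \ref{GI}(b) and (c), $1-G(s,f)$ has exact order $H^{-1/(f+1)}$. So for $d$ close to one, the finitely many relevant states are ranked by fewest failures and then by most successes, as in \citet{Kelly}.

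Fix such a $d$. The expectation $\EE_{p_0,p_1}(Q-Q')$ is a polynomial in $(p_0,p_1)$ that vanishes at $(0,0)$. Its derivative in $p_1$ at that point is a sum over patients. Each term is the probability that the patient receives arm 1 when all responses are failures, multiplied by the change in the conditional mean of $Q-Q'$ when that one response is made a success.

Score each block by the sign of $\pi_k-1/2$, and let $\Delta=f_1-f_0$. Consider a patient on arm 1 in a block that is followed by $m$ further blocks.

If all responses are failures, then $\Delta\in\{-2,0,2\}$. At $\Delta=0$ the states are identical and all future scores have mean zero. From $\Delta=\pm2$ the next block returns to $0$. The conditional mean of the remaining score is therefore at least $-1$.

If this response is the only success, then afterwards $\Delta\in\{-1,1,3\}$. At $\Delta=-1$ we have $\pi=1$, at $\Delta=3$ we have $\pi=0$, and both lead to $\Delta=1$. At $\Delta=1$, the first simulated patient goes to arm 0, and the second goes to arm 1 exactly when the first fails. So
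\[
\pi=\frac{f_0}{2(1+f_0)}\in[1/4,1/2).
\]
The next value of $\Delta$ is $-1$ with probability $(1-\pi)^2$, and $3$ with probability $\pi^2$. A visit to $\Delta=1$, together with the next block if that has $\Delta\ne1$, therefore has mean score $-1+(1-\pi)^2-\pi^2=-2\pi\le-1/2$. A visit in the final block scores $-1$. There are at least $(m-1)/2$ visits, and at most one block before the first. The conditional mean of the remaining score is at most $1-(m-1)/4$.

When all responses are failures, each block has on average one patient on arm 1, by symmetry. The derivative is therefore at most
\[
\sum_{m=0}^{K-1}\Big(2-\frac{m-1}4\Big)=\frac{K(19-K)}8<0 .
\]
Hence $\EE_{0,p_1}(Q-Q')<0$ for small $p_1>0$. By continuity, the same holds for small enough $p_0\in(0,p_1)$. \eop

\end{document}
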